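\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G_V}
\newcommand{\KK}{\mathbb K_V}
\newcommand{\PP}{\mathbb P_V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\CM}{\mathcal M}
\newcommand{\tr}{\mathrm{tr}_V\,}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}(\Omega)}
\newcommand{\LPhi}{L^1(\Omega;\Phi_V)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reduced measures without capacity]{Reduced measures for semilinear Schr\"odinger equations: a proof without capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

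\begin{abstract}
We consider the problem $-L_Vu+f(u)=\tau$ in $\Omega$, $\mathrm{tr}_V\,u=\nu$ on $\partial\Omega$, where $L_V=\Delta+V$ has a Hardy type potential, $f$ is non-decreasing and $\tau,\nu$ are measures. We give a short proof of the theorems of Bhakta, Marcus and Nguyen on the reduced measures of this problem. It rests on the Riesz--Martin representation, the elementary Kato inequality and one truncation. Capacity, the inverse maximum principle and weighted kernel estimates are not needed. For signed data the same argument identifies the limit of the whole approximating sequence and answers a question of these authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^N$, $N\ge3$, is a bounded domain of class $C^2$, $\delta(x)=\mathrm{dist}(x,\partial\Omega)$ and $L_V=\Delta+V$. The potential is locally H\"older continuous in $\Omega$ and
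\begin{gather}
|V|\le \bar a\,\delta^{-2}\quad\text{in }\Omega,\text{ for some }\bar a>0,\tag{A1}\\
\int_\Omega V\phi^2\,dx\le\int_\Omega|\nabla\phi|^2\,dx\quad\forall\,\phi\in H^1_0(\Omega).\tag{A2}
\end{gather}
We work in the setting of Bhakta, Marcus and Nguyen \cite{BMN}, in which $-L_V$ has a Green function $G_V$, a Martin kernel $K_V$ on $\Omega\times\partial\Omega$ and a ground state $\Phi_V>0$ with positive eigenvalue. Both $K_V(\cdot,y)$ and $\Phi_V$ equal $1$ at a fixed point $x_0$. A decay condition on $\Phi_V$, called (C1), is also imposed in \cite{BMN}. It makes $\Phi_V$ bounded, and we retain only the consequence
\begin{equation}\label{Phi}
\Phi_V\in L^1(\Omega).
\end{equation}

\noindent\textit{Notation.} We write $\MM(\partial\Omega)$ for the finite Borel measures on $\partial\Omega$, and $\MM(\Omega;\Phi_V)$ for the measures $\tau$ in $\Omega$ with $\int\Phi_V\,d|\tau|<\infty$. The letters $\mu,\lambda,\theta$ always stand for \emph{couples}, that is, elements of
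\[
\CM:=\MM(\Omega;\Phi_V)\times\MM(\partial\Omega).
\]
The order, the positive cone $\CM_+$ and the couples $\mu_\pm$, $|\mu|$ are defined componentwise. A function $g\in\LPhi$ is identified with $(g\,dx,0)$. For $\mu=(\tau,\nu)$ put
\begin{gather*}
\GG[\tau]=\int_\Omega G_V(\cdot,y)\,d\tau(y),\qquad \KK[\nu]=\int_{\partial\Omega}K_V(\cdot,y)\,d\nu(y),\\
\PP[\mu]=\GG[\tau]+\KK[\nu].
\end{gather*}
Relations between functions are understood a.e., and differential inequalities in the sense of distributions. We call $z\in\Lloc$ $L_V$ superharmonic if $-L_Vz\ge0$.

\smallskip
Our subject is the boundary value problem
\begin{equation}\label{bvp}
-L_Vu+f(u)=\tau\quad\text{in }\Omega,\qquad \tr u=\nu\quad\text{on }\partial\Omega,
\end{equation}
with data $\mu=(\tau,\nu)\in\CM$ and a nonlinearity such that
\begin{equation}\label{f}
f\in C(\R)\text{ is non-decreasing and }f(0)=0.
\end{equation}
The next two definitions are those of \cite{BMN}.

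\begin{definition}
We write $\tr u=\nu\in\MM(\partial\Omega)$ if, along each uniformly Lipschitz exhaustion $\{D_j\}$ of $\Omega$ by domains containing $x_0$, the integrals $\int_{\partial D_j}|u|\,d\omega_j^{x_0}$ are bounded and
\[
\int_{\partial D_j}\phi\,u\,d\omega_j^{x_0}\to\int_{\partial\Omega}\phi\,d\nu\quad\forall\,\phi\in C(\bar\Omega).
\]
Here $\omega_j^x$ is the $L_V$ harmonic measure of $D_j$ at $x$.
\end{definition}

We apply this only to functions whose Laplacian is a Radon measure. They belong to $W^{1,1}_{\rm loc}(\Omega)$, so their restrictions to $\partial D_j$ are well defined.

\begin{definition}
Let $u\in\Lloc$ and $f(u)\in\LPhi$. We call $u$ a \emph{solution} with data $(\tau,\nu)$ if \eqref{bvp} holds. We call it a \emph{subsolution} if $-L_Vu+f(u)\le\tau$ and $\tr u$ exists and is at most $\nu$. A couple is \emph{good} if it admits a solution. A measure $\tau$, or $\nu$, is good if $(\tau,0)$, or $(0,\nu)$, is good.
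\end{definition}

Conditions (A1) and (A2) enter only through the following linear facts, which are part of the setting of \cite[Section 1]{BMN}. See \cite{An87,An88} for the potential theory and \cite[Lemma 2.3]{M} for the trace.
\begin{itemize}
\item[(P1)] A positive measure $\tau$ in $\Omega$ lies in $\MM(\Omega;\Phi_V)$ if and only if $\GG[\tau]\not\equiv\infty$.
\item[(P2)] If $\mu=(\tau,\nu)\in\CM$, then $\PP[\mu]\in\Lloc$, $-L_V\PP[\mu]=\tau$ and $\tr\PP[\mu]=\nu$. In particular $\PP$ is injective.
\item[(P3)] (Riesz--Martin.) Every non-negative $L_V$ superharmonic function equals $\PP[\mu]$ for some $\mu\in\CM_+$.
\end{itemize}

Not every couple is good. Brezis, Marcus and Ponce \cite{BMP} proposed to truncate $f$, pass to the limit, and determine which part of the data survives. For $V=0$, $\nu=0$ and $f$ vanishing on $(-\infty,0]$, they showed that this part, the \emph{reduced measure}, is the largest good measure below $\tau$. Boundary data were treated by Brezis and Ponce \cite{BP}, and Dirichlet operators by Klimsiak \cite{K1,K2}. See also the monograph \cite{Po}. Problem \eqref{bvp} was studied in \cite{BMN}.

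To state the results, fix bounded, continuous, non-decreasing functions $f_n$ with $(f_n)_\pm\uparrow f_\pm$. Let $u_n(\mu)$ be the solution of
\begin{equation}\label{bvpn}
-L_Vu+f_n(u)=\tau\quad\text{in }\Omega,\qquad \tr u=\nu.
\end{equation}
Its existence and uniqueness are proved in Lemma \ref{l:approx}. The basic result is \cite[Theorem 1.3]{BMN}:

\begin{theorem}\label{t:pos}
Let $\mu=(\tau,\nu)\in\CM_+$. Then $u_n(\mu)$ decreases to a function $u^\#$, which is the solution with data $\mu^\#=(\tau^\#,\nu^\#)$ for a couple satisfying $0\le\mu^\#\le\mu$. This function is the largest subsolution of \eqref{bvp}. The measure $\tau^\#$ is the largest good measure below $\tau$, and $\nu^\#$ is the largest good measure below $\nu$.
\end{theorem}

Applying this to $-\mu$ and $t\mapsto-f(-t)$, we see that for $\mu\le0$ the sequence $u_n(\mu)$ increases to the solution with some data $\mu^\#$, where $\mu\le\mu^\#\le0$. For an arbitrary couple we set
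\begin{equation}\label{sharp}
\mu^\#:=(\mu_+)^\#+(-\mu_-)^\#.
\end{equation}

\begin{theorem}\label{t:signed}
Let $\mu\in\CM$.

(i) The sequence $u_n(\mu)$ converges in $\Lloc$ to the solution with data $\mu^\#$.

(ii) If $-\mu_-\le\lambda\le\mu_+$, then $(-\mu_-)^\#\le\lambda^\#\le(\mu_+)^\#$. Such a couple $\lambda$ is good if and only if
\begin{equation}\label{interval}
(-\mu_-)^\#\le\lambda\le(\mu_+)^\#.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.4]{BMN}. That theorem states that each subsequence of $u_n(\lambda)$ has an a.e.\ limit point, that the limit points are solutions with data in the interval \eqref{interval}, and that this interval consists of good couples. The necessity of \eqref{interval} is left there as an open question.

\begin{theorem}\label{t:split}
A couple $(\tau,\nu)\in\CM$ is good if and only if both $\tau$ and $\nu$ are good. When $f=0$ on $(-\infty,0]$, this happens exactly when $\tau\le(\tau_+)^\#$ and $\nu\le(\nu_+)^\#$.
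\end{theorem}

For $f$ vanishing on $(-\infty,0]$ this is \cite[Theorem 1.5]{BMN}.

The proofs in \cite{BMN} split $\tau$ into its diffuse and concentrated parts with respect to Newtonian capacity. The diffuse part is handled by Kato's inequality for measures \cite{BP2}, and the concentrated part by the inverse maximum principle \cite{DP}. They also use two-sided weighted estimates of $\GG$ and $\KK$, and the sub- and supersolution method of \cite{M}. None of these tools appears below. We treat interior and boundary data together and prove directly that
\begin{equation}\label{key}
\lambda\le\mu\quad\Longrightarrow\quad 0\le\mu^\#-\lambda^\#\le\mu-\lambda .
\end{equation}
The upper bound comes from Fatou's lemma. For the lower bound one would like to truncate $w_n=u_n(\mu)-u_n(\lambda)$, but the nonlinear terms may be large where $w_n$ is small. We truncate $w_n+\eps U$ instead, where $U$ is an $L_V$ superharmonic function that dominates both sequences. The added term has a favourable sign in the equation. Below the level of truncation $U$ is locally bounded, and hence so are the nonlinear terms.

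Inequality \eqref{key} has close precedents when $V=0$. Marcus and Ponce \cite[Theorem 7.1]{MP} proved it for reduced limits of sequences of measures, using a form of the inverse maximum principle. Boundary data were added in \cite{BM}. For interior data, the right side of \eqref{sharp} is Klimsiak's projection onto the good measures \cite{K2}, and the idea of applying \eqref{key} to the pair $\mu\le\mu_+$ occurs in \cite[Section 3]{K3}. The truncation of a single approximating sequence goes back to \cite[Lemma 4.1]{BMP}. Adding a small multiple of a superharmonic function is the classical device for removing polar sets \cite[Chapter 5]{AG}. Our contribution is to combine the last two ideas into an elementary proof of \eqref{key}.

Section 2 contains routine preliminaries, with proofs. Section 3 contains the truncation argument and the proof of Theorem \ref{t:pos}. Theorems \ref{t:signed} and \ref{t:split} are deduced in Section 4.

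\section{Preliminaries on subsolutions and approximate solutions}

The results of this section are standard in substance; compare \cite{M}. We derive them from (P1)--(P3), so that no nonlinear theory has to be quoted.

\subsection{Integral form and comparison}

\begin{lemma}\label{l:int}
Let $v\in\Lloc$ and $f(v)\in\LPhi$. Then $v$ is a solution with data $\mu$ if and only if
\begin{equation}\label{int}
v+\GG[f(v)]=\PP[\mu].
\end{equation}
It is a subsolution with data $\mu$ if and only if it is a solution with some data $\lambda\le\mu$.
\end{lemma}

\begin{proof}
The `if' parts follow from (P2) and the definitions. Let $v$ be a subsolution. Then $z=\PP[\mu]-v-\GG[f(v)]$ is $L_V$ superharmonic and has a trace $\sigma\ge0$.

Take an exhaustion $D_j=\{\delta>\beta_j\}$, $\beta_j\downarrow0$, and set $h_j(x)=\int_{\partial D_j}|z|\,d\omega^x_j$. By superharmonicity, $z\ge-h_j$ in $D_j$. As $h_j(x_0)$ is bounded, Harnack's inequality gives a subsequence converging to an $L_V$ harmonic function $h\ge0$, and $z+h\ge0$. Applying (P3) to $z+h$ and to $h$, we get $z=\PP[\theta]$ with $\theta\in\CM$. By (P2), $\theta=(-L_Vz,\sigma)\ge0$. Thus $v+\GG[f(v)]=\PP[\mu-\theta]$, and $\theta=0$ when $v$ is a solution.
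\end{proof}

Next we recall the elementary form of Kato's inequality \cite{Kato}.

\begin{lemma}\label{l:kato}
If $z,g\in\Lloc$ and $-L_Vz\le g$, then $-L_Vz_+\le g\one_{\{z>0\}}$.
\end{lemma}

\begin{proof}
Let $H$ be smooth and convex, with $H=0$ on $(-\infty,0]$ and $H'=1$ on $[1,\infty)$. Put $H_k(t)=H(kt)/k$. Mollifying $-\Delta z\le q:=g+Vz$ gives $-\Delta z_j\le q_j$ with $z_j,q_j$ smooth, and so $-\Delta H_k(z_j)\le H_k'(z_j)q_j$. Letting $j\to\infty$ and then $k\to\infty$, we obtain $-\Delta z_+\le g\one_{\{z>0\}}+Vz_+$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $u,v$ be solutions with data $\mu,\lambda$ respectively. If $\lambda\le\mu+g$, where $0\le g\in\LPhi$, then $v\le u+\GG[g]$. In particular, solutions are unique.
\end{lemma}

\begin{proof}
Put $z=v-u-\GG[g]$ and $q=f(u)-f(v)$. By \eqref{int}, $z=\GG[q]-\PP[\mu+g-\lambda]$. Hence $z_+\le\GG[|q|]$ and $-L_Vz\le q$. As $q\le0$ on $\{z>0\}$, Lemma \ref{l:kato} gives $-L_Vz_+\le0$. So $s=\GG[|q|]-z_+$ satisfies $s\ge0$ and $-L_Vs\ge|q|$. By (P3) and (P2), $s\ge\GG[|q|]$, which means that $z_+=0$.
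\end{proof}

\subsection{The approximating problems}
Each $f_n$ satisfies \eqref{f}, so the preceding lemmas apply to it. Moreover $|f_n|\le|f|$, and $f_n\to f$ locally uniformly by Dini's theorem. Hence
\begin{equation}\label{dini}
t_n\to t\ \text{ in }\R\quad\Longrightarrow\quad f_n(t_n)\to f(t).
\end{equation}

\begin{lemma}\label{l:approx}
For each $\mu\in\CM$, problem \eqref{bvpn} has a unique solution $u_n=u_n(\mu)$. It is non-decreasing in $\mu$ and has the following properties.

(i) $|u_n|+\GG[|f_n(u_n)|]\le\PP[|\mu|]$.

(ii) If $\mu\ge0$, then $0\le u_{n+1}\le u_n$.

(iii) If \eqref{bvp} has a solution $v$, then $u_n\to v$ a.e.
\end{lemma}

\begin{proof}
Let $B=\{g\in L^1(\Omega):|g|\le\sup|f_n|\}$. By \eqref{Phi}, $B\subset\LPhi$ and $G_V(x,\cdot)\in L^1(\Omega)$ for a.e.\ $x$. Define $T:B\to B$ by $Tg=f_n(\PP[\mu]-\GG[g])$. If a sequence $g_j\in B$ tends to $g$ weak$^*$ in $L^\infty$, then $\GG[g_j]\to\GG[g]$ a.e., and so $Tg_j\to Tg$ in $L^1(\Omega)$. Therefore $T$ is continuous in the $L^1$ norm and has compact range. By Schauder's theorem it has a fixed point $g$, and $\PP[\mu]-\GG[g]$ solves \eqref{bvpn}. Uniqueness and monotonicity follow from Lemma \ref{l:comp}.

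(i) Both $u_n$ and $0=u_n(0)$ lie between $b=u_n(-\mu_-)$ and $a=u_n(\mu_+)$. So the left side is at most $a-b+\GG[f_n(a)-f_n(b)]=\PP[|\mu|]$.

(ii) The function $u_{n+1}\ge0$ solves the problem for $f_n$ with data $\mu+f_n(u_{n+1})-f_{n+1}(u_{n+1})\le\mu$.

(iii) The function $v$ solves the problem for $f_n$ with data $\mu+f_n(v)-f(v)$. By Lemma \ref{l:comp}, $|u_n-v|\le\GG[|f_n(v)-f(v)|]$. By dominated convergence, the right side tends to $0$ wherever $\GG[|f(v)|]$ is finite.
\end{proof}

\section{Reduction of positive couples}

The next proposition is the main step. The couples in it may have any sign.

\begin{proposition}\label{p:main}
Let $\lambda\le\mu$ in $\CM$. Suppose that $u_n(\mu)\to u$ and $u_n(\lambda)\to v$ a.e.\ along a common subsequence. Then $f(u)-f(v)\in\LPhi$, and there is $\theta\in\CM$ such that
\[
u-v+\GG[f(u)-f(v)]=\PP[\theta],\qquad 0\le\theta\le\mu-\lambda .
\]
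\end{proposition}

\begin{proof}
Put $U=\PP[|\mu|+|\lambda|]$ and
\begin{align*}
w_n&=u_n(\mu)-u_n(\lambda), & g_n&=f_n(u_n(\mu))-f_n(u_n(\lambda)),\\
w&=u-v, & g&=f(u)-f(v).
\end{align*}
By Lemma \ref{l:approx},
\begin{equation}\label{bounds}
0\le w_n\le U,\qquad 0\le g_n\le f(U)-f(-U).
\end{equation}
Thus, along the subsequence, $w_n\to w$ in $\Lloc$ and, by \eqref{dini}, $g_n\to g$ a.e. If $\rho\ge0$ is the interior component of $\mu-\lambda$, then
\begin{equation}\label{diff}
w_n+\GG[g_n]=\PP[\mu-\lambda],\qquad -L_Vw_n+g_n=\rho .
\end{equation}
Apply Fatou's lemma to the first identity, and to the second one tested against non-negative functions in $C_c^\infty(\Omega)$. In view of (P1), we get $g\in\LPhi$ and
\[
0\le s:=w+\GG[g]\le\PP[\mu-\lambda],\qquad -L_Vs=-L_Vw+g\le\rho .
\]
So $\PP[\mu-\lambda]-s$ is non-negative and $L_V$ superharmonic. It suffices to show that $s$ is $L_V$ superharmonic too, that is,
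\begin{equation}\label{claim}
L_Vw\le g.
\end{equation}
Indeed, (P3) then gives $s=\PP[\theta]$ and $\PP[\mu-\lambda]-s=\PP[\theta']$ with $\theta,\theta'\ge0$, and $\theta+\theta'=\mu-\lambda$ because $\PP$ is injective.

To prove \eqref{claim}, fix a positive $L_V$ harmonic function $h$, for instance $K_V(\cdot,y)$ with $y\in\partial\Omega$. For $0<\eps<1$ set
\[
z_n=h/\eps-w_n-\eps U,\qquad E=\{U<h/\eps^2\}.
\]
Since $L_VU\le0$, \eqref{diff} gives $-L_Vz_n\le g_n$. Since $w_n\ge0$, we have $\{z_n>0\}\subset E$. Finally, $\min\{w_n+\eps U,h/\eps\}=h/\eps-(z_n)_+$. Therefore Lemma \ref{l:kato} yields
\[
L_V\min\{w_n+\eps U,\,h/\eps\}=-L_V(z_n)_+\le g_n\one_E .
\]
By \eqref{bounds},
\[
0\le g_n\one_E\le f(h/\eps^2)-f(-h/\eps^2),
\]
and this majorant is continuous in $\Omega$ and independent of $n$. Letting $n\to\infty$, we obtain by dominated convergence
\[
L_V\min\{w+\eps U,\,h/\eps\}\le g\one_E\le g .
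\]
As $\eps\to0$, the minimum tends to $w$ a.e.\ and stays between $0$ and $2U$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:pos}}]
By Lemma \ref{l:approx}(ii), $u_n(\mu)$ decreases to some $u^\#\ge0$. Proposition \ref{p:main} with $\lambda=0$ shows that $u^\#$ is the solution with some data $\mu^\#$, where $0\le\mu^\#\le\mu$. In particular $u^\#$ is a subsolution of \eqref{bvp}.

Let $\lambda\le\mu$ be a good couple, of any sign, and let $v$ be its solution. By Lemma \ref{l:approx}, $u_n(\lambda)\le u_n(\mu)$ and $u_n(\lambda)\to v$ a.e. Hence $v\le u^\#$. Moreover, Proposition \ref{p:main} gives $\PP[\mu^\#-\lambda]=\PP[\theta]$ with $\theta\ge0$, so $\lambda\le\mu^\#$. Thus $\mu^\#$ is the largest good couple below $\mu$. By Lemma \ref{l:int} every subsolution of \eqref{bvp} is such a function $v$, so $u^\#$ is the largest subsolution.

It remains to separate the two components. For $\lambda=(\tau,0)$, the first paragraph and Proposition \ref{p:main} give
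\[
0\le\lambda^\#\le(\tau,0),\qquad 0\le\mu^\#-\lambda^\#\le(0,\nu).
\]
This forces the first of the identities
\begin{equation}\label{components}
(\tau,0)^\#=(\tau^\#,0),\qquad (0,\nu)^\#=(0,\nu^\#),
\end{equation}
and the second follows in the same way. By the preceding paragraph, these are the largest good couples below $(\tau,0)$ and $(0,\nu)$ respectively.
\end{proof}

\section{Couples of signed measures}

\begin{proof}[\textbf{Proof of Theorem \ref{t:signed}}]
(i) Write $u_n=u_n(\mu)$. Choose a point $x$ at which $\PP[|\mu|]$ is finite and Lemma \ref{l:approx}(i) holds for all $n$. As $G_V(x,\cdot)$ has a positive lower bound on each compact subset of $\Omega$, the sequence $f_n(u_n)$ is bounded in $\Lloc$. So is $u_n$, by the same lemma. The measures $\Delta u_n=f_n(u_n)-Vu_n-\tau$ are therefore locally bounded, uniformly in $n$. By the interior estimate for the Laplacian, $\{u_n\}$ is bounded in $W^{1,1}_{\rm loc}(\Omega)$, hence precompact in $\Lloc$.

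Let $\tilde u$ be the a.e.\ limit of a subsequence. Apply Proposition \ref{p:main} to the pairs $\mu\le\mu_+$ and $-\mu_-\le\mu$. It shows that $f(\tilde u)\in\LPhi$ and that $\tilde u$ is the solution with data
\[
\tilde\mu=(\mu_+)^\#-\theta_1=(-\mu_-)^\#+\theta_2,
\]
where $0\le\theta_1\le\mu_-$ and $0\le\theta_2\le\mu_+$. In the identity
\[
(\mu_+)^\#-\theta_2=(-\mu_-)^\#+\theta_1
\]
the left side is absolutely continuous with respect to $\mu_+$, and the right side with respect to $\mu_-$. As $\mu_+\perp\mu_-$, both sides vanish, and $\tilde\mu=\mu^\#$. By uniqueness, $\tilde u$ does not depend on the subsequence. This proves (i).

(ii) By (i) and Proposition \ref{p:main}, \eqref{key} holds for all couples. In other words, both $\lambda\mapsto\lambda^\#$ and $\lambda\mapsto\lambda-\lambda^\#$ are non-decreasing on $\CM$. By (i) and Lemma \ref{l:approx}(iii),
\begin{equation}\label{fixed}
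\lambda\text{ is good}\quad\Longleftrightarrow\quad\lambda=\lambda^\#.
\end{equation}
If $-\mu_-\le\lambda\le\mu_+$, the monotonicity of the first map gives $(-\mu_-)^\#\le\lambda^\#\le(\mu_+)^\#$. When $\lambda$ is good, this is \eqref{interval}. Conversely, both endpoints of the interval \eqref{interval} are good, so the second map vanishes at them. Being monotone, it vanishes on the whole interval.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:split}}]
Let $\mu=(\tau,\nu)$ and write $\mu^\#=(\tau^\#,\nu^\#)$. The identities \eqref{components} hold for positive couples and, by symmetry, for negative ones. By \eqref{sharp} they hold for all couples. The first assertion now follows from \eqref{fixed}.

Suppose that $f=0$ on $(-\infty,0]$. Then $-\PP[\mu_-]$ is a solution with data $-\mu_-$, so $\mu^\#=(\mu_+)^\#-\mu_-$. Hence $\mu$ is good if and only if $\mu_+=(\mu_+)^\#$. Since $0\le(\mu_+)^\#\le\mu_+$, this is equivalent to $\mu\le(\mu_+)^\#$.
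\end{proof}

\begin{remark}
By Lemma \ref{l:approx}(i) and Fatou's lemma, the limit $u$ of $u_n(\mu)$ satisfies $|u|+\GG[|f(u)|]\le\PP[|\mu|]$. Under (C1), one may integrate this against $\Phi_V/\delta$ and use the linear estimates recalled in \cite[Section 2.1]{BMN}. This recovers the weighted norm bounds of \cite[Theorems 3.1 and 4.1]{BMN}, which were not needed above. Also, Lemma \ref{l:approx}(iii) gives \cite[Proposition 4.3]{BMN} without the extra assumption on $\Phi_V$ made there.
\end{remark}

\end{document}
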